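\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Well-quasi-ordered classes without large bicliques: \\ a short proof of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In response to a question of Daligault, Rao and Thomass\'e, it was shown by Atminas, Lozin and Razgon
that treewidth is bounded in every hereditary class that has no large bicliques and is
well-quasi-ordered by induced subgraphs. Their proof rests on the grid minor theorem, and later
proofs rest on other structural theorems.

We give a short proof that quotes only the theorems of Ramsey and of K\H{o}v\'ari, S\'os and Tur\'an.
It also yields Wei{\ss}auer's stronger theorem with an explicit bound: a graph with no $K_{q,q}$
subgraph and no hole of length at least $s$ has treewidth less than $4s(8qs^4)^{2q}$.
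\end{abstract}

{\it MSC codes:} 05C75 Structural characterization of families of graphs; 05C83 Graph minors.

\section{Introduction}

Whether graphs are well-quasi-ordered depends on the relation used to compare them.
The minor relation has no infinite antichain, by the theorem of Robertson and Seymour \cite{RS04}.
The induced subgraph relation has many, the most familiar being the set of chordless cycles.
A class of graphs that avoids all of these antichains can therefore be expected to have a restricted structure.

We are concerned with {\it hereditary} classes, those that contain all induced subgraphs of their members.
Such a class is {\it without large bicliques} if some complete bipartite graph is a subgraph of none of
its members. By Ramsey's theorem, this amounts to forbidding a clique $K_t$ and a biclique $K_{q,q}$ as
induced subgraphs.

Daligault, Rao and Thomass\'e \cite{DRT10} raised the question of whether well-quasi-orderability by
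induced subgraphs forces a hereditary class to have bounded clique-width. In general it does not \cite{LRZ18}.
For classes without large bicliques, however, Atminas, Lozin and Razgon \cite{ALR14} proved that even
the treewidth is bounded. They use the grid minor theorem to find a subgraph called a rake, make the rake
dense by a case analysis, and then extract a member of an infinite antichain with the help of a Ramsey-type
theorem on long paths.

Several later results imply their theorem. Wei{\ss}auer \cite{Wei19} showed that excluding long holes and a
biclique subgraph is enough to bound treewidth. His argument passes through $k$-blocks and subdivided cliques.
It relies on a structure theorem for graphs without $k$-blocks \cite{WeiBlock}, a treewidth bound for graphs of
bounded degree without long holes \cite{Sey16}, and a case of the K\"uhn--Osthus theorem on induced
subdivisions \cite{KO04}. Gartland, Lokshtanov, Pilipczuk, Pilipczuk and Rz\c{a}\.zewski \cite{GLPPR21} bounded
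the treewidth of graphs without long holes in terms of their degeneracy, using theorems on brambles and on
shallow topological minors. This applies to graphs without large bicliques once the degeneracy is bounded
by \cite{KO04}, \cite{BBPRTW22} or \cite{SSS23}. Most recently, Hajebi \cite{Haj26} determined the minimal
hereditary classes of unbounded treewidth, using the grid minor theorem and the theory of bounded expansion.
This also suffices, since a well-quasi-ordered class has no infinite descending chain of hereditary subclasses.

In this paper we prove the theorem of \cite{ALR14} (Theorem~\ref{thm:wqo} below) without any of these tools.
The proof has a single intermediate object, a clique minor with branch sets of small diameter, which we call
a {\it cluster}. In a graph without long holes, a greedy procedure builds either a tree decomposition of small
width or a large cluster. In a graph without large bicliques, a random cyclic tour through a large cluster
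produces a long hole. Together the two statements give Wei{\ss}auer's theorem (Theorem~\ref{thm:holes}), with
a bound that is polynomial in the length of the excluded holes when the biclique is fixed.

The ingredients have the following precedents. Growing a clique minor towards a component, while discarding the
branch sets that no longer touch it, is the method of Alon, Seymour and Thomas \cite{AST90}; it was applied to
shallow minors by Plotkin, Rao and Smith \cite{PRS94}. That minimal branch sets have small diameter in the
absence of long holes was observed by Bonamy et al.\ \cite{BBPRTW22}, and clique minors with branch sets of
small radius are also a stage of the proof in \cite{GLPPR21}. Averaging over cycles appears in the last step
of \cite{Wei19}, where it is applied to a subdivided clique and followed by the K\"uhn--Osthus theorem.
Our simplification comes from two changes. First, we use minimality while the minor is being grown, so that it
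also bounds the bags of a tree decomposition. Second, we average directly on the minor and compare a random
cycle with a random matching. No subdivision has to be found, and a subquadratic bound on the number of edges
is enough.

Section~\ref{sec:basic} fixes the terminology. Section~\ref{sec:holes} obtains long holes from clusters,
and Section~\ref{sec:main} finds the clusters and completes the proof.

\section{Notations and definitions}
\label{sec:basic}

Graphs are finite and simple. A graph is {\it $H$-free} if it has no induced subgraph isomorphic to $H$.
A {\it hole} is an induced cycle with at least four vertices. A class that is {\it well-quasi-ordered} by the
induced subgraph relation is one with no infinite {\it antichain}, that is, no infinite set of graphs none of
which is isomorphic to an induced subgraph of another.

Let $U$ be a set of vertices of a graph $G$. We write $G[U]$ for the subgraph induced by $U$, $N(U)$ for the set
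of vertices outside $U$ with a neighbour in $U$, and $N[U]$ for $U\cup N(U)$. The set $U$ is {\it connected} if
it is non-empty and $G[U]$ is connected. Two disjoint sets are {\it adjacent} if an edge joins them.
Paths and components are identified with their vertex sets when convenient.

A {\it tree decomposition} of $G$ is a tree whose nodes carry subsets of $V(G)$, called {\it bags}, such that
each edge of $G$ lies inside a bag and the nodes whose bags contain any given vertex form a non-empty subtree.
The {\it treewidth} of $G$ is the least $w$ such that $G$ has a tree decomposition with all bags of size at
most $w+1$.

\begin{definition}
A connected set $B$ is $s$-{\sc compact} if any two of its vertices are joined in $G[B]$ by a path with at most
$s$ vertices. An $s$-{\sc cluster} of order $k\ge 0$ is a family of $k$ pairwise disjoint and pairwise adjacent
$s$-compact sets.
\end{definition}

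We use two classical facts.
\begin{itemize}
\item {\it Ramsey's theorem} \cite{Ram30}. For all $t$ and $q$ there is $r$ such that every graph on $r$ vertices
has a clique of size $t$ or an independent set of size $q$.
\item {\it The K\H{o}v\'ari--S\'os--Tur\'an theorem} \cite{KST54}. A graph on $m$ vertices with no $K_{q,q}$
subgraph has at most $\frac12(q-1)^{1/q}m^{2-1/q}+\frac12qm$ edges, and hence at most $qm^{2-1/q}$ edges.
\end{itemize}

\section{Long holes in graphs without large bicliques}
\label{sec:holes}

The aim of this section is to turn a large cluster into a long hole or a large biclique.
Holes will be obtained, here and in Section~\ref{sec:main}, from the following standard observation.

\begin{lemma}\label{lem:close}
Let $U$ be a connected set in a graph $G$, and let $P$ be a chordless path with at least three vertices that
meets $N[U]$ exactly in its two endpoints. Then $G$ has a hole with more vertices than $P$.
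\end{lemma}

\begin{proof}
Each endpoint of $P$ has a neighbour outside $N[U]$, so it lies in $N(U)$ rather than in $U$.
The endpoints are non-adjacent, and they are joined by a path with all internal vertices in $U$.
A shortest such path forms a hole with $P$, since the internal vertices of $P$ have no neighbours in $U$.
\end{proof}

\begin{theorem}\label{thm:cluster}
Let $s\ge 4$, $q\ge 1$ and $n=(8qs^4)^q$. If a graph $G$ has an $s$-cluster of order $2n$ and no $K_{q,q}$
subgraph, then $G$ has a hole of length at least $s$.
\end{theorem}

\begin{proof}
Choose a vertex, the {\it root}, in each set of the cluster. For every two sets $A,B$ of the cluster, fix a path
$P(A,B)=P(B,A)$ in $G[A\cup B]$ that joins their roots and has at most $2s$ vertices.
Now number the sets $B_1,\ldots,B_{2n}$ uniformly at random. For four distinct indices $a,b,c,d$, the paths
$P(B_a,B_b)$ and $P(B_c,B_d)$ are disjoint. By symmetry, the probability $p$ that they are adjacent does not
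depend on the indices.

To estimate $p$, consider the $n$ disjoint paths
\[
P(B_1,B_2),\ P(B_3,B_4),\ \ldots,\ P(B_{2n-1},B_{2n}).
\]
They have at most $2sn$ vertices in total, so by the K\H{o}v\'ari--S\'os--Tur\'an theorem at most
$q(2sn)^{2-1/q}$ pairs of them are adjacent. Taking expectations gives
\[
p\,\frac{n^2}{4}\ \le\ p\binom{n}{2}\ \le\ q(2sn)^{2-1/q}\ \le\ \frac{4qs^2n^2}{n^{1/q}}\ =\ \frac{n^2}{2s^2},
\]
and so $p\le 2/s^2$.

Next consider the cyclic sequence of paths
\[
Q_1=P(B_1,B_2),\ \ldots,\ Q_{s-1}=P(B_{s-1},B_s),\ Q_s=P(B_s,B_1).
\]
Cyclically consecutive paths share a root. There are fewer than $s^2/2$ other pairs, and each of them involves
four distinct indices. The expected number of these pairs that are adjacent is thus less than $1$.
Hence we can fix a numbering in which {\it any two paths that are not cyclically consecutive are disjoint
and non-adjacent}.

The set $R=Q_1\cup\dots\cup Q_{s-1}$ is connected, and $R\cap N[Q_s]$ is the union of the two disjoint non-empty
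sets $Q_1\cap N[Q_s]$ and $Q_{s-1}\cap N[Q_s]$. Let $P$ be a shortest path in $G[R]$ between these two sets.
Then $P$ is chordless and meets $N[Q_s]$ exactly in its endpoints. For $i,j\le s-1$, an edge can join $Q_i$ to
$Q_j$ only if $|i-j|\le 1$, so $P$ has at least $s-1\ge 3$ vertices. Lemma~\ref{lem:close} with $U=Q_s$ gives
a hole of length at least $s$.
\end{proof}

\section{Main result}
\label{sec:main}

We now turn to the theorem of Atminas, Lozin and Razgon \cite[Theorem 3]{ALR14}.

\begin{theorem}\label{thm:wqo}
Let $X$ be a hereditary class of $(K_t,K_{q,q})$-free graphs. If the induced subgraph relation is a
well-quasi-order on $X$, then the treewidth of the graphs in $X$ is bounded.
\end{theorem}

\subsection{Plan of the proof}

With Theorem~\ref{thm:cluster} available, three steps remain.
\begin{itemize}
\item[1.] Section~\ref{sec:grow} shows that a graph of large treewidth without long holes has a large cluster.
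\item[2.] Section~\ref{sec:combine} deduces that large treewidth forces a long hole or a large biclique.
\item[3.] Section~\ref{sec:final} checks that the class $X$ excludes both.
\end{itemize}

\subsection{Clusters in graphs of large treewidth}
\label{sec:grow}

We first show that a cluster that can be extended at all can be extended by a small set.

\begin{lemma}\label{lem:extend}
Let $s\ge 4$ and let $G$ have no hole of length at least $s$. Let $\{B_1,\ldots,B_k\}$ be an $s$-cluster,
and let $C$ be a connected set that is disjoint from and adjacent to each $B_i$. Then there is $B\subseteq C$
with $|B|\le (k+1)s$ such that $\{B_1,\ldots,B_k,B\}$ is an $s$-cluster.
\end{lemma}

\begin{proof}
Let $B$ be an inclusionwise minimal connected subset of $C$ that is adjacent to each $B_i$.
If $|B|=1$, as happens when $k=0$, we are done. Otherwise, let $u$ and $v$ be vertices at maximum distance
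in $G[B]$, and let $P$ be a shortest path between them in $G[B]$.

The set $B\setminus\{u\}$ is connected, because no shortest path of $G[B]$ starting at $v$ has $u$ as an internal
vertex. By minimality, there is an index $i$ such that $u$ is the only vertex of $B$ with a neighbour in $B_i$.
Likewise, there is $j$ such that $v$ is the only vertex of $B$ with a neighbour in $B_j$.
The set $U=B_i\cup B_j$ is connected, and $P$ meets $N[U]$ exactly in $u$ and $v$.
By Lemma~\ref{lem:close}, $P$ has fewer than $s$ vertices. Therefore $B$ is $s$-compact.

Finally, for each of $B_1,\ldots,B_k$, take a path in $G[B]$ with at most $s$ vertices from $u$ to a vertex with
a neighbour in that set. By minimality these $k$ paths cover $B$, so $|B|\le ks$.
\end{proof}

\begin{lemma}\label{lem:tw}
Let $s\ge 4$ and $h\ge 1$. If $G$ has no hole of length at least $s$ and no $s$-cluster of order $h$,
then the treewidth of $G$ is less than $sh^2$.
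\end{lemma}

\begin{proof}
Call an $s$-cluster {\it light} if each of its sets has at most $sh$ vertices. Every $s$-cluster in $G$ has order
less than $h$, so a light one covers at most $sh^2$ vertices. We prove the following by induction on $|C|$.
\begin{quote}
If $\mathcal B$ is a light cluster and $C$ is a component of $G-\bigcup\mathcal B$, then $G[N[C]]$ has a tree
decomposition with bags of size at most $sh^2$, one of which contains $N(C)$.
\end{quote}
The lemma follows by applying this to the empty cluster and each component of $G$.

Discard from $\mathcal B$ the sets that are not adjacent to $C$. The remaining sets still cover $N(C)$.
By Lemma~\ref{lem:extend}, we can add to them a set $B\subseteq C$ to obtain a light cluster $\mathcal B'$.
The set $W=N(C)\cup B$ is covered by $\mathcal B'$, so $|W|\le sh^2$.

Let $D$ be a component of $G[C\setminus B]$. Since $N(D)\subseteq W$, it is a component of
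$G-\bigcup\mathcal B'$. Also $|D|<|C|$, so the induction hypothesis gives a tree decomposition of $G[N[D]]$
with a bag containing $N(D)$. Create a node with bag $W$ and join it to the node of this bag, for each $D$
(there are none if $B=C$). Distinct components $D$ are non-adjacent and $N[D]\cap W=N(D)$, so the result is
a tree decomposition of $G[N[C]]$. Its bags have size at most $sh^2$, and the bag $W$ contains $N(C)$.
\end{proof}

\subsection{Holes and bicliques in graphs of large treewidth}
\label{sec:combine}

Apart from the bound, the next statement is due to Wei{\ss}auer \cite{Wei19}. It also contains the structural
result \cite[Theorem 4]{ALR14}, because holes are among the canonical graphs of that paper.

\begin{theorem}\label{thm:holes}
Let $s\ge 4$ and $q\ge 1$. A graph of treewidth at least $4s(8qs^4)^{2q}$ has
\begin{itemize}
\item a hole of length at least $s$, or
\item a subgraph isomorphic to $K_{q,q}$.
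\end{itemize}
\end{theorem}

\begin{proof}
Suppose it has neither, and put $n=(8qs^4)^q$. By Theorem~\ref{thm:cluster}, it has no $s$-cluster of order $2n$.
By Lemma~\ref{lem:tw}, its treewidth is less than $s(2n)^2=4s(8qs^4)^{2q}$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wqo}}
\label{sec:final}

The cycles $C_4,C_5,\ldots$ form an antichain, so only finitely many of them belong to $X$.
As $X$ is hereditary, there is $s\ge 4$ such that no graph in $X$ has a hole of length at least $s$.

Let $r$ be the number given by Ramsey's theorem for $t$ and $q$. If a graph in $X$ had a $K_{r,r}$ subgraph,
then, the graph being $K_t$-free, each side of this biclique would include an independent set of size $q$.
These two sets would induce $K_{q,q}$, which is forbidden.

By Theorem~\ref{thm:holes}, every graph in $X$ therefore has treewidth less than $4s(8rs^4)^{2r}$. \qed

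\end{document}
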